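\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tower}{\operatorname{tower}}
\newcommand{\Tower}{\textup{\textsc{Tower}}}
\newcommand{\ExpTime}{\textup{\textsc{ExpTime}}}
\newcommand{\Bool}{\mathtt{Bool}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\tab}{\mathtt{tab}}
\newcommand{\step}{\mathtt{step}}
\newcommand{\two}{\mathtt{two}}
\newcommand{\tow}{\mathtt{tow}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\Nguyen}{Nguy\~{\^e}n}

\title[A short proof that safe convertibility is TOWER-complete]
{A short proof that convertibility of safe lambda-terms is TOWER-complete}
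\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  How hard is it to decide whether two safe $\lambda$-terms are
  $\beta$-convertible? \Nguyen{} showed that the problem is \Tower-complete,
  even for homogeneous long-safe terms of type $\Bool$. That proof compiles
  star-free expressions into $\lambda$-terms and invokes the Meyer--Stockmeyer
  lower bound.

  We give a simpler proof, which starts from Turing machines and uses no
  earlier hardness result. One safe combinator performs a step of a one-way
  cellular automaton. Used repeatedly with a five-state counter, it builds a
  clock of tower-sized delay; used once more, it runs the machine.

  The proof covers $\beta\eta$-convertibility as well.
\end{abstract}

\maketitle

\section{Introduction}

We work with the simple types $A,B ::= o \mid A\to B$ and study the
\emph{$\beta$-convertibility} problem:
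\begin{itemize}
\item \emph{Input:} $\lambda$-terms $u$ and $v$ with a common simple type.
\item \emph{Output:} whether $u =_\beta v$.
\end{itemize}
Its difficulty is already present at the type $\Bool = o\to o\to o$, whose
closed normal inhabitants are $\true=\lambda xy.\,x$ and
$\false=\lambda xy.\,y$.

\subsection{Complexity of \texorpdfstring{$\beta$}{beta}-convertibility}

Write $2_k^x$ for the result of applying $y\mapsto 2^y$ to $x$ a total of $k$
times, and put $\tower(k)=2_k^1$. An \emph{elementary bound} is a function
$n\mapsto 2_k^{P(n)}$ with $k$ fixed and $P$ a polynomial. Schmitz's class
\Tower~\cite{Schmitz} contains the problems decidable in time $\tower(e(n))$
for some elementary bound $e$. Hardness refers to many-one reductions whose
running time has an elementary bound.

Statman~\cite{Statman} proved that convertibility is not elementary, and
Mairson~\cite{Mairson} simplified the argument. Both encode higher-order
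quantified Boolean formulas, and their reductions in fact establish
\Tower-hardness~\cite{Schmitz,Nguyen}.

\subsection{The safe fragment}

The \emph{order} of a type is given by $\ord(o)=0$ and
$\ord(A\to B)=\max(\ord(A)+1,\ord(B))$. Blum and Ong's safe
$\lambda$-calculus~\cite{BlumOng} requires, roughly, that no subterm have a free
variable of smaller order than its own. We only use the fact that the safe terms
are simply typed and include the \emph{long-safe} terms~\cite[\S1]{BlumOng},
which are defined in \S\ref{sec:hls}.

The encodings of Statman and Mairson are unsafe, and Blum and Ong obtained only
\textsc{PSpace}-hardness for their calculus. The gap was closed by \Nguyen.

\begin{thm}[\cite{Nguyen}]\label{thm:main}
  For safe $\lambda$-terms, both $\beta$-convertibility and
  $\beta\eta$-convertibility are \Tower-complete. Hardness holds already for
  comparing a closed homogeneous long-safe term of type $\Bool$ with $\true$.
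\end{thm}

Our contribution is a new proof of the lower bound (Section~\ref{sec:hard}).
The only earlier proof that we know of, that of~\cite{Nguyen}, imports the
\Tower-hardness of star-free expression equivalence and a bound on shortest
words in star-free languages~\cite{Stockmeyer}. It then translates expressions
by an induction with six cases, supported by programs that enumerate, split and
search strings. Keeping these programs safe and homogeneous takes
continuation-passing, case distinctions on orders and a dummy argument.

We need none of this. Apart from truth tables and the Church numeral $2$, our
terms are assembled from
\[ \lambda sfx.\;\varphi\,(f\,x)\,(f\,(s\,x))\cdots(f\,(s^{r-1}\,x))
   \qquad\text{and}\qquad \lambda f.\;\varphi\,(f\,z), \]
where $\varphi$ is a truth table and $z$ is closed. Think of
$z,\,s\,z,\,s\,(s\,z),\dots$ as addresses of cells, and of $f$ as giving their
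contents. The first term updates all cells by a local rule, and the second reads
the leftmost cell. The main idea is that \emph{the successive configurations of
one automaton can serve as the addresses of the next}. If the automaton is a
binary counter, each such change of addresses gains an exponential.

The upper bound is folklore; we include a proof in Section~\ref{sec:upper}.
Earlier uses of our ingredients are discussed in \S\ref{sec:related}.

\subsection{Input conventions}\label{sec:input}

Terms may be given with type annotations on all variables (Church style), or
without annotations and with a promise of typability (Curry style). Our proofs
apply to both. For the upper bound, recall that type inference by first-order
unification gives every typable term a typing of at most exponential
size~\cite{BDS}. For the lower bound, we build a Curry-style term in polynomial
time and exhibit its typing; writing out the annotations takes exponential time,
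which is elementary.

\subsection{The \texorpdfstring{$\eta$}{eta} rule}

It suffices to treat $\beta$. Our lower bound produces terms $\beta$-equal to
$\true$ or to $\false$, and these are distinct $\beta\eta$-normal forms. Our
upper bound computes $\beta$-normal forms, from which $\eta$-reduction leads to
$\beta\eta$-normal forms in polynomial time. In both directions we use the
Church--Rosser theorem for $\beta$ and for $\beta\eta$~\cite{BDS}: two normal
forms are convertible only if they are equal up to renaming of bound variables.

\section{Convertibility is in Tower}\label{sec:upper}

This section follows the standard argument by parallel
reduction~\cite{Takahashi,AspertiLevy}, which is also the one presented
in~\cite[\S2]{Nguyen}. Let $\deg(o)=0$ and
$\deg(A\to B)=1+\max(\deg A,\deg B)$. The \emph{degree} of a redex
$(\lambda x.\,v)\,w$ is that of the type of $\lambda x.\,v$. Let $|u|$ be the
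number of nodes of $u$, ignoring annotations, and define
\[ x^\star=x,\qquad (\lambda x.\,v)^\star=\lambda x.\,v^\star,\qquad
   ((\lambda x.\,v)\,w)^\star=v^\star\{x:=w^\star\},\qquad
   (v\,w)^\star=v^\star\,w^\star, \]
the last clause applying when $v$ is not an abstraction. Clearly $u$ reduces to
$u^\star$.

\begin{lem}
  We have $|u^\star|\le 2^{|u|}$. If all redexes of $u$ have degree at most $d$,
  then all redexes of $u^\star$ have degree less than $d$.
\end{lem}
\begin{proof}
  Both claims are proved by induction on $u$. The first follows from
  $|v\{x:=w\}|\le|v|\cdot|w|$. For the second, only applications need attention.

  Let $u=(\lambda x^A.\,v)\,w$. A redex of $v^\star\{x:=w^\star\}$ either comes
  from a redex of $v^\star$ or $w^\star$ of the same degree, or arises by
  substituting for an applied occurrence of $x$. In the latter case its degree
  is $\deg A<d$.

  Let $u=v\,w$ with $v$ not an abstraction. The only redex not covered by the
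  induction hypothesis is $v^\star\,w^\star$ itself, when $v^\star$ is an
  abstraction. Then $v$ must be a redex, so the type of $v$ has degree less
  than $d$.
\end{proof}

By \S\ref{sec:input}, an input of length $n$ has a typing whose largest redex
degree $d$ is at most exponential in $n$. Applying $u\mapsto u^\star$ at most
$d$ times normalizes both terms. All terms met have size at most $\tower(n+d)$,
and each round takes time exponential in the size of its input. We can therefore
compare the normal forms in time $\tower(n+d+O(1))$, which proves the upper
bound of Theorem~\ref{thm:main}.

\section{Safe convertibility is Tower-hard}\label{sec:hard}

By a \emph{machine} we mean a deterministic Turing machine with one two-way
infinite tape, which is initially blank, and with an accepting and a rejecting
halting state.

\begin{thm}\label{thm:hard}
  Given a machine $M$ and a number $n$ in unary such that $M$ halts within
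  $\tower(n)$ steps, one can build in polynomial time a closed homogeneous
  long-safe term $b:\Bool$ such that $b=_\beta\true$ if $M$ accepts and
  $b=_\beta\false$ otherwise.
\end{thm}

This gives the lower bound of Theorem~\ref{thm:main} straight from the
definition of \Tower. Let $L$ be decidable in time $\tower(e(|w|))$. Given $w$,
let $M$ write $w$ and then run a one-tape decider for $L$. Its running time is
polynomial in $|w|+\tower(e(|w|))$, so we may take $n=e(|w|)+|w|+c$ with $c$
depending only on $L$. The map $w\mapsto b$ is then an elementary reduction.

\subsection{Homogeneous long-safe terms}\label{sec:hls}

\begin{defi}[\cite{BlumOng}]
  A type $A_1\to\dots\to A_k\to o$ is \emph{homogeneous} if all the $A_i$ are
  homogeneous and their orders are non-increasing. The \emph{long-safe}
  judgments are generated from the axioms $x:A\vdash x:A$ by weakening and by
  the rules
  \[ \frac{\Theta\vdash u:A_1\to\dots\to A_k\to B\qquad
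           \Theta\vdash v_i:A_i\ \ (1\le i\le k)}
          {\Theta\vdash u\,v_1\cdots v_k:B} \]
  \[ \frac{\Theta,x_1:A_1,\dots,x_k:A_k\vdash u:B}
          {\Theta\vdash\lambda x_1\dots x_k.\,u:A_1\to\dots\to A_k\to B} \]
  Both rules require that the order of the type in the conclusion be at most
  the order of every variable of $\Theta$. A term is \emph{homogeneous
  long-safe} if it has such a derivation in which all types are homogeneous.
\end{defi}

From now on, \emph{combinator} means closed homogeneous long-safe term. The side
condition is vacuous when $\Theta$ is empty, so a well-typed application of
combinators is a combinator.

Every abstraction below has the form $\lambda x_1\dots x_k.\,u$, where $u$ is
built from the $x_i$ and from earlier combinators by the application rule. To
see that it is a combinator, we only have to check that the types are
homogeneous and that the results of these applications have order at most that
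of each $x_i$. For homogeneity, note that $A\to B$ is homogeneous whenever $A$
and $B$ are and $\ord(B)\le\ord(A)+1$.

We write $g^i\,y$ for $g\,(\cdots(g\,y)\cdots)$, with $i$ occurrences of $g$.

\subsection{One-way cellular automata}

This subsection involves no $\lambda$-terms. Let $P$ and $Q$ be non-empty finite
sets. A \emph{local rule} $\varphi\colon P^r\to Q$, with $r\ge1$, acts on
sequences by
\[ \hat\varphi\colon P^\N\to Q^\N,\qquad
   \hat\varphi(\sigma)_i=\varphi(\sigma_i,\dots,\sigma_{i+r-1}). \]
Let $C=\{0,1,2,3,4\}$, and let $\theta_N\in C^\N$ have the value $0$ in cells
$0,\dots,N-1$ and the value $4$ in all other cells. We show that, starting from
$\theta_N$, local rules can wait for about $2^N$ steps, and can run a machine
for about $N/2$ steps.

For the first task we use a counter whose carries move one cell per step. Define
$\gamma\colon C^2\to C$ by
\[ \gamma(4,a')=4,\qquad
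   \gamma(a,a')=a-2\cdot\mathbf{1}_{a=3}+\mathbf{1}_{a'\ge3}
   \quad\text{for } a\le3. \]
For example, $\theta_2$ evolves as follows.
\[ \begin{array}{c|cccccccccc}
  \text{time}   &0&1&2&3&4&5&6&7&8&9\\ \hline
  \text{cell }0 &0&0&0&0&1&1&2&2&3&1\\
  \text{cell }1 &0&1&2&3&2&3&2&3&2&3\\
  \text{cell }2 &4&4&4&4&4&4&4&4&4&4
\end{array} \]

\begin{lem}\label{lem:counter}
  For $N\ge1$, we have $\hat\gamma^{\,t}(\theta_N)_0\ne0$ if and only if
  $t\ge 2^N+N-2$.
\end{lem}
\begin{proof}
  View the value of a cell as a number of chips, and say that a cell
  \emph{fires} at each time when it holds at least $3$. The cells $i\ge N$ fire
  at all times. A cell $i<N$ starts empty; at each step it loses two chips if it
  fires, and receives one if cell $i+1$ fires. So it fires exactly on the
  arrival of its 3rd, 5th, 7th, \dots\ chip, that is, one step after the 3rd,
  5th, 7th, \dots\ firing of cell $i+1$.

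  We claim that, for $0\le d\le N$, cell $N-d$ fires exactly at the times
  \[ m\,2^d+d-2\qquad(m=2,3,4,\dots). \]
  For $d=0$ these are all the times. If the claim holds for some $d<N$, the 3rd,
  5th, 7th, \dots\ firings are those with $m=2m'$ and $m'\ge2$. Adding one step
  gives $m'\,2^{d+1}+(d+1)-2$, as required.

  Thus cell $1$ first fires at time $2^N+N-3$, and cell $0$ becomes non-empty
  one step later. It stays non-empty, since firing removes only two chips out of
  three.
\end{proof}

For the second task we use the usual local rule of a Turing machine. It looks
both left and right, so making it one-way shifts the picture by one cell per
step. To keep the answer in view, an accepting machine will run after the shift.

\begin{lem}\label{lem:machine}
  From a machine $M$ one can compute in polynomial time a finite set $\Delta$,
  an element $\yes\in\Delta$ and local rules $\iota\colon C^2\to\Delta$ and
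  $\delta\colon\Delta^3\to\Delta$ with the following property. If $M$ halts
  within $\tau$ steps, $N\ge2\tau+2$ and $T\ge2N$, then
  \[ \hat\delta^{\,T}(\hat\iota(\theta_N))_0=\yes
     \quad\iff\quad M\text{ accepts}. \]
\end{lem}
\begin{proof}
  Add a fresh tape symbol $\yes$, and prolong the run of $M$ forever. In the
  rejecting state it does nothing. In the accepting state it writes $\yes$,
  moves right and remains in that state.

  Let $\Delta$ consist of the tape symbols and the pairs (state, tape symbol), a
  pair marking the position of the head. Start the head on tape cell $N-1$, and
  let $c_t(j)\in\Delta$ describe tape cell $j\in\mathbb{Z}$ at time $t$. The
  transition table yields a rule $\delta$, independent of $N$, such that
  \[ c_{t+1}(j)=\delta\big(c_t(j-1),\,c_t(j),\,c_t(j+1)\big). \]
  Let $\iota(0,4)$ be the pair (initial state, blank), and let all other values
  of $\iota$ be blank. Then $\hat\iota(\theta_N)_i=c_0(i)$ for $i\ge0$, and
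  induction on $t$ gives
  \[ \hat\delta^{\,t}(\hat\iota(\theta_N))_i=c_t(i+t)\qquad(i,t\ge0). \]
  So the symbol in the statement is $c_T(T)$.

  If $M$ rejects, $\yes$ is never written. Suppose that $M$ enters the accepting
  state at time $t\le\tau$, on cell $p$. From $|p-(N-1)|\le\tau$ we get
  $t<p\le T$. The head therefore reaches cell $T$ at time $t+T-p<T$, writes
  $\yes$ there in the next step, and never returns. Hence $c_T(T)=\yes$.
\end{proof}

\subsection{From cellular automata to safe \texorpdfstring{$\lambda$}{lambda}-terms}

We encode a finite set $Q=\{q_1,\dots,q_m\}$ by projections:
\[ [Q]=\underbrace{o\to\dots\to o}_{m\text{ times}}\to o,\qquad
   \code{q_i}=\lambda y_1\dots y_m.\,y_i. \]
The type $[Q]$ is homogeneous of order $1$, and each $\code{q_i}$ is a
combinator. For $m=2$ we recover $\Bool$, $\true$ and $\false$.

\begin{defi}
  An \emph{address system} $(A,z,s)$ consists of a homogeneous type $A$ of order
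  at least $1$ and combinators $z:A$ and $s:A\to A$. Over this system, a
  combinator $h:A\to[Q]$ \emph{represents} $\sigma\in Q^\N$ if
  \[ h\,(s^i\,z)=_\beta\code{\sigma_i}\qquad\text{for all } i\in\N. \]
  If $h$ represents $\theta_N$, we call $(A,z,s,h)$ a \emph{clock of delay} $N$.
\end{defi}

The heart of the reduction is that small clocks can have huge delays.

\begin{lem}\label{lem:clock}
  Given $n$ in unary, one can build in polynomial time a clock whose delay $N$
  satisfies $\tower(n+2)\le N$ and $2N\le\tower(n+3)$.
\end{lem}

Before proving this, we implement local rules.

\begin{lem}\label{lem:step}
  From the table of $\varphi\colon P^r\to Q$ one can build, in polynomial time
  for fixed $r$, terms $\tab_\varphi$ and $\step_\varphi$ such that:
  \begin{enumerate}
  \item $\tab_\varphi$ is a combinator of type $[P]\to\dots\to[P]\to[Q]$, and
    for all $a_1,\dots,a_r\in P$,
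    \[ \tab_\varphi\,\code{a_1}\cdots\code{a_r}
       =_\beta\code{\varphi(a_1,\dots,a_r)}. \]
  \item For every address system $(A,z,s)$, the term $\step_\varphi$ is a
    combinator of type
    \[ (A\to A)\to(A\to[P])\to A\to[Q], \]
    and if $h$ represents $\sigma$, then $\step_\varphi\,s\,h$ represents
    $\hat\varphi(\sigma)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) Let $P=\{p_1,\dots,p_\ell\}$ and $Q=\{q_1,\dots,q_m\}$. We take the
  decision tree $\tab_\varphi=\lambda x_1\dots x_r\,y_1\dots y_m.\,D_\varepsilon$,
  where for a word $w$ over $P$,
  \[ D_w=\begin{cases}
       x_{|w|+1}\,D_{wp_1}\cdots D_{wp_\ell}&\text{if } |w|<r,\\
       y_j&\text{if } |w|=r\text{ and }\varphi(w)=q_j.
     \end{cases} \]
  Each $\code{a_i}$ selects the branch labelled $a_i$, which gives the equation.
  The type is homogeneous, and all applications have type $o$.

  (2) Take
  \[ \step_\varphi=\lambda gfx.\;
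     \tab_\varphi\,(f\,x)\,(f\,(g\,x))\cdots(f\,(g^{r-1}\,x)). \]
  With $k=\ord(A)\ge1$, the variables $g,f,x$ have orders $k+1,k+1,k$, so the
  type is homogeneous. Every application has type $A$, $[P]$ or $[Q]$, hence
  order at most $k$. Thus $\step_\varphi$ is a combinator. Finally,
  \[ \step_\varphi\,s\,h\,(s^i\,z)
     =_\beta\tab_\varphi\,(h\,(s^i\,z))\cdots(h\,(s^{i+r-1}\,z))
     =_\beta\code{\hat\varphi(\sigma)_i}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
  We use induction on $n$. For $n=0$, take $A=[C]$ and $z=\code{0}$, and let $s$
  and $h$ be the tables of $a\mapsto\min(a+1,4)$ and
  $a\mapsto4\cdot\mathbf{1}_{a=4}$. The delay is $4$, which meets the bounds
  because $\tower(2)=4$ and $\tower(3)=16$.

  Now let $(A,z,s,h)$ be a clock of delay $N\ge4$. Let $\rho\colon C\to C$ send
  $0$ to $0$ and everything else to $4$, and put
  \[ A'=A\to[C],\qquad z'=h,\qquad s'=\step_\gamma\,s,\qquad
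     h'=\lambda f.\;\tab_\rho\,(f\,z). \]
  Then $(A',z',s')$ is an address system by Lemma~\ref{lem:step}. The term $h'$
  is a combinator of type $A'\to[C]$, since this type is homogeneous and both
  applications have order $1<\ord(A')$.

  By Lemma~\ref{lem:step}, the $t$-th new address $(s')^t\,z'$ represents the
  configuration $\hat\gamma^{\,t}(\theta_N)$ over the old address system.
  Therefore
  \[ h'\,((s')^t\,z')=_\beta
     \big\langle\rho\big(\hat\gamma^{\,t}(\theta_N)_0\big)\big\rangle, \]
  and Lemma~\ref{lem:counter} says that $(A',z',s',h')$ is a clock of delay
  $N'=2^N+N-2$. The bounds pass from $n$ to $n+1$ because $2^N\le N'$ and
  $2N'\le2^{N+2}\le2^{2N}$.

  Each of $z,s,h$ is used exactly once in $(z',s',h')$. The total size thus
  grows by a constant at each round, and the construction takes polynomial time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

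It remains to iterate the rule of the machine. We use the classical terms
\[ \two=\lambda fx.\,f\,(f\,x),\qquad \tow_1=\two,\qquad
   \tow_{m+1}=\tow_m\,\two. \]

\begin{lem}\label{lem:tow}
  For every homogeneous $B$ and every $m\ge1$, the term $\tow_m$ is a combinator
  of type $(B\to B)\to B\to B$, and $\tow_m\,g\,y=_\beta g^{\tower(m)}\,y$ for
  all terms $g,y$.
\end{lem}
\begin{proof}
  The case $m=1$ holds because both applications in $\two$ have the type $B$
  of~$x$. For the induction step, type $\tow_m$ with $B\to B$ in place of $B$.
  We have $\tow_{m+1}\,g\,y=_\beta(\two^{\tower(m)}\,g)\,y$, and
  $(\two^j\,g)\,y=_\beta g^{2^j}\,y$ by induction on $j$.
\end{proof}

Given $M$ and $n$, take $\Delta,\iota,\delta$ from Lemma~\ref{lem:machine} and
the clock $(A,z,s,h)$ of delay $N$ from Lemma~\ref{lem:clock}. Let
$\alpha\colon\Delta\to\{\text{true},\text{false}\}$ test equality with $\yes$.
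Our term is
\[ b=\tab_\alpha\,
     \big(\tow_{n+3}\;(\step_\delta\,s)\;(\step_\iota\,s\,h)\;z\big). \]
It is built in polynomial time. With $B=A\to[\Delta]$ in Lemma~\ref{lem:tow}, it
is a well-typed application of combinators, hence a combinator of type $\Bool$.

Let $T=\tower(n+3)$. By Lemma~\ref{lem:step}, the term
$(\step_\delta\,s)^T\,(\step_\iota\,s\,h)$ represents
$\hat\delta^{\,T}(\hat\iota(\theta_N))$. Together with Lemma~\ref{lem:tow}, this
gives
\[ b=_\beta\big\langle\alpha\big(\hat\delta^{\,T}(\hat\iota(\theta_N))_0\big)
   \big\rangle. \]
For $\tau=\tower(n)$ we have $N\ge2^{2^\tau}\ge2\tau+2$ and $T\ge2N$. By
Lemma~\ref{lem:machine}, the right-hand side is $\true$ if $M$ accepts and
$\false$ otherwise. This proves Theorem~\ref{thm:hard}, and with it
Theorem~\ref{thm:main}. \qed

\subsection{Final remarks}

\subsubsection{Why safety causes no trouble}

Suppose that a binary number is stored as a function from positions to bits. An
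ordinary increment finds the carry into position $x$ by asking whether all less
significant positions $y$ hold a $1$. The natural program passes a predicate
$\lambda y.\,(\cdots x\cdots y\cdots)$ to a quantifier. This predicate has
larger order than its free variable $x$, so it is unsafe. With delayed carries,
the new digit at $x$ depends only on the digits at $x$ and $s\,x$, and no such
predicate is formed. We never compare addresses, decrement them or quantify over
them. The price is the extra term $N-2$ in the delay.

\subsubsection{Terms of bounded order}

Fix $k\ge1$. Terui~\cite{Terui} showed that evaluating simply typed terms of
type $\Bool$ whose subterms have order at most $2k+2$ is $k$-\ExpTime-complete.
Our construction comes within two orders of this. Start from a clock of delay
$p\ge4$ on the type $[\{0,\dots,p\}]$ and perform $k$ rounds, so that
$2_k^p\le N$ and $2N\le2_k^{2p}$. Replace $\tow_{n+3}$ by the numeral
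$\lambda fx.\,f^{2p}\,x$ applied to $k$ copies of $\two$, which iterates
$2_k^{2p}$ times. The type $A\to[\Delta]$ has order $k+2$, and the largest order
in the term is that of the numeral, namely $2k+4$. Taking $p$ polynomial in the
input length shows that evaluating homogeneous long-safe terms whose subterms
have order at most $2k+4$ is $k$-\ExpTime-hard under polynomial-time reductions.

\subsubsection{Origins of the ingredients}\label{sec:related}

Gaining an exponential per order, by using the numbers of one level as the digit
positions of the next, is an old idea. The closest form that we know is Jones's
counting modules for cons-free programs~\cite{Jones}, which have general
recursion available and no safety constraint. Binary counters are a standard
tool for cellular automata; see~\cite{BuchholzKutrib} for the delays that
one-way automata can produce. Also standard are the simulation of Turing
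machines by local rules~\cite{Smith} and the shift that makes a rule one-way
(cf.~\cite{ChoffrutCulik}). The encoding of finite sets by projections is used,
for instance, in~\cite{HK}, and the safety of $\tow_m$ is observed
in~\cite{BlumOng}; both also appear in~\cite{Nguyen}. What we believe to be new
is the combination in Lemma~\ref{lem:clock}: a one-way automaton needs only a
successor on addresses, and its own step function is a safe successor for the
next level.

\begin{thebibliography}{BDS13}

\bibitem[AL13]{AspertiLevy}
A.~Asperti and J.-J.~L\'evy.
The cost of usage in the $\lambda$-calculus.
In \emph{Proc.\ LICS}, 2013.

\bibitem[BDS13]{BDS}
H.~Barendregt, W.~Dekkers and R.~Statman.
\emph{Lambda Calculus with Types}.
Cambridge University Press, 2013.

\bibitem[BK98]{BuchholzKutrib}
T.~Buchholz and M.~Kutrib.
On time computability of functions in one-way cellular automata.
\emph{Acta Informatica}, 35:329--352, 1998.

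\bibitem[BO09]{BlumOng}
W.~Blum and C.-H.~L.~Ong.
The safe lambda calculus.
\emph{Logical Methods in Computer Science}, 5(1:3), 2009.

\bibitem[C\v{C}84]{ChoffrutCulik}
C.~Choffrut and K.~\v{C}ulik~II.
On real-time cellular automata and trellis automata.
\emph{Acta Informatica}, 21:393--407, 1984.

\bibitem[HK96]{HK}
G.~G.~Hillebrand and P.~C.~Kanellakis.
On the expressive power of simply typed and let-polymorphic lambda calculi.
In \emph{Proc.\ LICS}, pages 253--263, 1996.

\bibitem[Jon01]{Jones}
N.~D.~Jones.
The expressive power of higher-order types or, life without CONS.
\emph{Journal of Functional Programming}, 11(1):55--94, 2001.

\bibitem[Mai92]{Mairson}
H.~G.~Mairson.
A simple proof of a theorem of Statman.
\emph{Theoretical Computer Science}, 103(2):387--394, 1992.

\bibitem[Ngu24]{Nguyen}
L.~T.~D.~\Nguyen.
Simply typed convertibility is TOWER-complete even for safe lambda-terms.
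\emph{Logical Methods in Computer Science}, 20(3:21), 2024.
arXiv:2305.12601.

\bibitem[Sch16]{Schmitz}
S.~Schmitz.
Complexity hierarchies beyond Elementary.
\emph{ACM Transactions on Computation Theory}, 8(1), 2016.

\bibitem[Smi71]{Smith}
A.~R.~Smith~III.
Simple computation-universal cellular spaces.
\emph{Journal of the ACM}, 18(3):339--353, 1971.

\bibitem[Sta79]{Statman}
R.~Statman.
The typed $\lambda$-calculus is not elementary recursive.
\emph{Theoretical Computer Science}, 9:73--81, 1979.

\bibitem[Sto74]{Stockmeyer}
L.~J.~Stockmeyer.
\emph{The complexity of decision problems in automata theory and logic}.
PhD thesis, MIT, 1974.

\bibitem[Tak95]{Takahashi}
M.~Takahashi.
Parallel reductions in $\lambda$-calculus.
\emph{Information and Computation}, 118(1):120--127, 1995.

\bibitem[Ter12]{Terui}
K.~Terui.
Semantic evaluation, intersection types and complexity of simply typed lambda
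calculus.
In \emph{Proc.\ RTA}, 2012.

\end{thebibliography}

\end{document}
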